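\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{\mathbb R^{n+1}_+}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\tN}{\widetilde N}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
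\title[Stability of $L^p$ boundary value problems]{Stability of $L^p$ boundary value problems under small $t$-independent perturbations of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider divergence form elliptic systems in the half-space with complex, bounded measurable, $t$-independent coefficients. For \emph{every} $q\in(1,\infty)$, we prove that the coefficients for which the $L^q$ Regularity problem is solvable by energy solutions form an open subset of $L^\infty$, and likewise for the Neumann problem. This answers, for Lebesgue data, a question of Auscher and Mourgoglou, and it removes the restriction on the exponent in the existing perturbation theory. The Dirichlet problem is stable for $1<p\le2$, and for all $p$ near a real equation. For real equations we also show that the logarithm of the Poisson kernel is a Lipschitz function of the coefficients with values in $BMO$, and that the reciprocal of the critical Dirichlet exponent is Lipschitz.
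\end{abstract}

\maketitle

\noindent{\bf Keywords:} elliptic systems, $t$-independent coefficients, perturbations, Dirichlet, Regularity and Neumann problems, Green function, Poisson kernel.

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}
We study the system $Lu=-\diver A\nabla u=0$ in $\HS=\{(x,t):x\in\R^n,\ t>0\}$, where $n\ge2$ and $u$ takes values in $\C^m$. Throughout, the complex matrix $A=A(x)$ is measurable, independent of $t$, and \emph{elliptic}:
\begin{equation}\label{ell}
\operatorname{Re}A(x)\xi\cdot\overline\xi\ge\lambda|\xi|^2\quad\text{and}\quad |A(x)|\le\lambda^{-1}\qquad\text{for }\xi\in\C^{m(n+1)}.
\end{equation}
To nice boundary data, the Lax--Milgram lemma attaches a unique solution of finite energy. A boundary value problem is \emph{solvable} if this solution satisfies the expected non-tangential or square function estimate in terms of the data. We write $(D)_p$, $(R)_q$ and $(N)_q$ for the Dirichlet, Regularity and Neumann problems, and $(N^{-1})_p$ for the Neumann problem with data in $\dot W^{-1,p}$; see Definition~\ref{def.solv}.

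Solvability is known for a few special classes of matrices, such as Hermitian, block or real ones, and one enlarges these classes by perturbation. The basic problem, whose study goes back to \cite{FJK}, is the following.

\begin{question}\label{Q}
Suppose that one of these problems is solvable for $A_0$. Is it solvable, with the same exponent, for every $A$ such that $\|A-A_0\|_\infty$ is small?
\end{question}

The known answers have two gaps. First, they require $q$ (or the dual exponent $p'$) to lie in an interval $I_L$ on which certain Hardy spaces adapted to the operator coincide with the classical ones. The upper end of $I_L$ can be arbitrarily close to $2$ even for real block matrices, although $(D)_p$ is then solvable for all $p>1$. Second, inside $I_L$ the general perturbation theorem of \cite{AS} produces a solution with the right estimate, but does not identify it with the energy solution. The two can differ \cite{Ax}. Auscher and Mourgoglou proved that, in $I_L$, solvability in our sense is equivalent to \emph{compatible well-posedness}, and they asked whether this property is stable under $L^\infty$ perturbations \cite[Introduction]{AM}.

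Our main theorem deals with both points.

\begin{theorem}\label{MainTh}
Let $A_0$ satisfy \eqref{ell}. Consider one of the problems
\[
(R)_q,\ (N)_q\quad\text{with }1<q<\infty,\qquad\text{or}\qquad (D)_p,\ (N^{-1})_p\quad\text{with }1<p\le2,
\]
and assume that it is solvable for $A_0$ with constant $K$. There exist $\epsilon_0>0$ and $K'$, depending only on $n$, $m$, $\lambda$, $K$ and the exponent, such that the same problem is solvable with constant $K'$ for every $A$ with $\|A-A_0\|_\infty\le\epsilon_0$.
\end{theorem}

\begin{remark}
We assume no De Giorgi--Nash--Moser estimate, nothing in the lower half-space, and nothing about any other boundary value problem. By the flattening $(x,t)\mapsto(x,t+g(x))$, the theorem also holds above a Lipschitz graph, and $\nabla g$ may be perturbed in $L^\infty$ together with $A$.
\end{remark}

\begin{remark}\label{rm.dual}
For $q\in I_L$ with $q>1$, it is shown in \cite{AM} that $(R)_q$ is solvable for $A$ if and only if $(D)_{q'}$ is solvable for $A^*$, and similarly for $(N)_q$ and $(N^{-1})_{q'}$. The interval $I_L$ always contains $[\frac{2n}{n+2},2]$. Hence $(D)_p$ and $(N^{-1})_p$ are also stable for finite $p\in(2,\frac{2n}{n-2}]$. For general systems, we do not treat these two problems with larger $p$.
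\end{remark}

Near a real equation, no exponent is left out.

\begin{corollary}\label{MainCor}
Let $m=1$, let $A_0$ be real and elliptic, not necessarily symmetric, and let $1<p<\infty$. Assume that the $L^p$ Dirichlet problem for $A_0$ is solvable in the classical sense, that is, with a non-tangential maximal estimate. If $A$ is complex and $\|A-A_0\|_\infty$ is small enough, then the energy solutions for $A$ satisfy
\[
\|\tN(u)\|_p+\|S(t\nabla u)\|_p\le C\|u(\cdot,0)\|_p .
\]
\end{corollary}

When both matrices are real we can be quantitative. Let $k_A$ be the Poisson kernel of $L$ with pole at infinity, and let $p(A)$ be the infimum of the exponents for which the Dirichlet problem is solvable. It is finite by \cite{HKMP1}.

\begin{theorem}\label{ThBMO}
Let $m=1$ and let $A_0,A_1$ be real matrices satisfying \eqref{ell}. Then
\[
\|\log k_{A_1}-\log k_{A_0}\|_{BMO}+\Big|\frac1{p(A_1)}-\frac1{p(A_0)}\Big|\le C(n,\lambda)\,\|A_1-A_0\|_\infty .
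\]
\end{theorem}

So the admissible size of a real perturbation depends only on $n$, $\lambda$ and the gap $1/p(A_0)-1/p$, and not on the solvability constant.

\subsection{Earlier methods and their range}
In $L^2$, openness was proved near constant matrices in \cite{FJK}, near real symmetric matrices in \cite{AAAHK,AAH}, and for all systems in \cite{AAM}. That compatibility is preserved in the $L^2$-based scale is observed, for parabolic systems, in \cite{AEN}.

For other exponents there are two methods. The first uses layer potentials, and it requires De Giorgi--Nash--Moser estimates. It is developed in \cite{HMM,HKMP2}. In particular, \cite{HKMP2} answers Question~\ref{Q} for $(R)_q$ and $(D)_{q'}$ with $1<q<2+\epsilon$, provided solvability holds in both half-spaces. The second is the first order method; see \cite[Section 14.2]{AS} and \cite[Theorem 7.16]{AmA}. It perturbs the spectral projections of a Dirac operator acting on the space of boundary data. Both methods need operators on the whole space to be bounded on $L^q$. This is an interior regularity property, which may fail while the boundary value problem is solvable.

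Barton \cite{Bar} proved stability under $L^\infty$ perturbations for data of fractional smoothness, a setting that excludes $L^p$ and $\dot W^{1,q}$. For the Laplacian, Feneuil, Li and Zhuge \cite{FLZ} proved that $(D)_p$ is stable, for each $p>1$, under small bi-Lipschitz deformations of a Lipschitz graph domain. They note that the theory of $t$-independent perturbations does not reach $1<p<2$. Their proof uses a change of variables built from the Green function, and it concerns the matrices that such deformations produce. See also \cite{FL} for the stability of the Poisson--Neumann problem.

\subsection{Main ideas of the proof}
We do not perturb any projection on the boundary. We take a solution for $A_0$, regard its gradient as a function in a tent space, and insert this function in the reproducing formula for $A$. The result is an exact solution for $A$. For exponents at most $2$, this synthesis is bounded for \emph{every} elliptic matrix, both in the $L^p$ norms and in the energy norm, and it is holomorphic in the matrix. So it changes the data only slightly in both norms, and a Neumann series removes the error. The synthesis operator is the one from the theory of adapted Hardy spaces \cite{AS,AmA}, but we never have to identify those spaces. This is the content of Section~\ref{S.low}.

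For $q>2$ synthesis is not bounded in general, and we pass to the adjoint system. The hypothesis only tells us that the Cauchy data of adjoint solutions are bounded in $\dot W^{-1,q'}$, and we need their square function. The key fact is that solutions are analytic in $t$. As a result, Cauchy data in a very weak norm control the energy nearby, up to an arbitrarily small multiple of the energy in a larger set. An iteration turns this into a reverse H\"older inequality for all solutions with zero data on a ball. Such solutions replace the Green function, which has no positivity for systems. A real variable argument then gives the square function estimate. This is done in Section~\ref{S.high}.

For Theorem~\ref{ThBMO} we compare the two Green functions with pole at infinity, and show that on every Carleson box they are proportional up to a relative error $O(\|A_1-A_0\|_\infty)$.

\section{Preliminaries}

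\subsection{Notation and definitions}
\begin{itemize}
\item $\Delta=\Delta(x,r)$ is a ball of $\R^n$, $\Delta_r=\Delta(0,r)$, and $\wh\Delta=\Delta\times(0,r)$. We set
$E_\Delta(v)=\big(\fint_{\wh\Delta}|\nabla v|^2\big)^{1/2}$.
\item $\cM$ is the uncentered maximal operator on $\R^n$. For $F$ on $\HS$ we write $F_t=F(\cdot,t)$ and
\[
\tN F(x)=\sup_{t>0}\Big(\fint_{\Delta(x,t)\times(t,2t)}|F|^2\Big)^{1/2},\qquad
SF(x)=\Big(\iint_{|y-x|<t}|F|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
\]
The tent spaces are normed by $\|SF\|_p$. We use their duality, atomic decomposition and interpolation \cite{CMS}.
\item $\Lambda$ is the square root of minus the Laplacian of $\R^n$, and $\|g\|_{s,p}=\|\Lambda^sg\|_p$.
\item $\zeta$ is a fixed smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\item Implicit constants depend on $n$, $m$, $\lambda$ and the exponents.
\end{itemize}

Let $\cE$ be the completion of $C_c^\infty(\overline{\HS};\C^m)$ for $\|\nabla u\|_2$. An \emph{energy solution} is a weak solution in $\cE$. The conormal derivative and the Cauchy data of a solution are
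\[
\langle\partial_\nu u,\phi\rangle=-\iint A\nabla u\cdot\overline{\nabla\phi},\qquad h(u)=(\partial_\nu u,\nabla_xu|_{t=0}).
\]
The two boundary conditions are treated together. In the \emph{Dirichlet case}, the prescribed data are $\cD u=\nabla_xu|_{t=0}$ and the complementary data are $\cC u=\partial_\nu u$. In the \emph{Neumann case} the roles are exchanged. By the Lax--Milgram lemma, $\cD$ is an isomorphism from the energy solutions onto a space $\cH$ that does not depend on $A$, namely $\nabla\dot H^{1/2}$ or $\dot H^{-1/2}$. A solution $v\in W^{1,2}(\wh\Delta)$ has \emph{zero data on $\Delta$} if $v=0$ on $\Delta$ in the Dirichlet case, and if $\partial_\nu v=0$ on $\Delta$ in the Neumann case.

\begin{definition}\label{def.solv}
Let $K\ge1$ and $\sigma\in\{0,1\}$. Consider the following estimates, each required for all energy solutions:
\begin{align*}
(M_q)&\qquad \|\tN(\nabla u)\|_q\le K\|\cD u\|_q,\\
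(S^\sigma_p)&\qquad \|S(t\partial_t^\sigma\nabla u)\|_p\le K\|\cD u\|_{\sigma-1,p},\\
(Rel_q)&\qquad \|\cC u\|_q\le K\|\cD u\|_q.
\end{align*}
Solvability of $(R)_q$ and of $(N)_q$ means $(M_q)$, in the Dirichlet and the Neumann case respectively. Solvability of $(D)_p$ and of $(N^{-1})_p$ means $(S^0_p)$ in these two cases.
\end{definition}

This is solvability for the energy class in the sense of \cite{AM}. In the Dirichlet case $\|\cD u\|_{-1,p}\approx\|u(\cdot,0)\|_p$. The left-hand sides are lower semicontinuous on $\cE$, so by density it suffices to check the estimates for smooth compactly supported data.

\subsection{The first order system}
Write $\nabla=(\partial_t,\nabla_x)$, and split vectors accordingly as $(\xi_\perp,\xi_\parallel)$. Set
\[
\nabla_Au=\begin{bmatrix}(A\nabla u)_\perp\\ \nabla_xu\end{bmatrix},\quad
D=\begin{bmatrix}0&\diver_x\\-\nabla_x&0\end{bmatrix},\quad
B=\begin{bmatrix}a^{-1}&-a^{-1}b\\ ca^{-1}&d-ca^{-1}b\end{bmatrix}
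\ \text{ if }A=\begin{bmatrix}a&b\\c&d\end{bmatrix}.
\]
Then $B$ is elliptic, $|\nabla_Au|\approx|\nabla u|$, and $\partial_tu=(B\nabla_Au)_\perp$. Let $T=DB$. We use the following facts, all of which concern $L^2$.

\begin{enumerate}[(F1)]
\item \cite{AKM} $T$ is bisectorial and has a bounded holomorphic functional calculus. Let $\Pi^\pm$ be its spectral projections for the right and left sectors, which vanish on $\ker T$. Put $P_t=e^{-tT}\Pi^+$ and $\psi_j(tT)=(tT)^jP_t$ for $j\ge1$. Then $\int_0^\infty\|\psi_j(tT)g\|_2^2\frac{dt}t\lesssim\|g\|_2^2$, and the same holds for the adjoints.
\item \cite{AAM,AS} $\|\tN(P_tg)\|_2+\|\tN(P_t^*g)\|_2\lesssim\|g\|_2$.
\item \cite{AKM,AS} $\|\1_X\psi_j(tT)\1_Y\|_{2\to2}\le C_j(1+\dist(X,Y)/t)^{-j}$ for all measurable $X,Y\subset\R^n$, and $\psi_j(tT)$ depends holomorphically on $B$.
\item \cite{AAM,AA,AMM} The functions $\nabla_Au$, with $u$ a weak solution, are the locally square integrable solutions of $\partial_tV+TV=0$ with $V_\parallel$ curl free. If $u$ is an energy solution and $V=\nabla_Au$, then $V_{t+s}=P_tV_s$ for $s,t>0$, and $V_t\to h(u)$ in $\dot H^{-1/2}$ as $t\to0$.
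\end{enumerate}

We record two consequences for an energy solution $u$. First, $h(u)$ is the limit in distributions of the Whitney averages of $V$, so $|h(u)|\lesssim\tN(\nabla u)$ when the latter is in $L^q$. Hence
\begin{equation}\label{MtoRel}
(M_q)\ \Longrightarrow\ (Rel_q).
\end{equation}
Second, suppose that $h(u)=Dg$ with $g\in L^2$. Letting $s\to0$ in $\langle V_{t+s},\phi\rangle=\langle V_s,P_t^*\phi\rangle$ gives $V_t=TP_tB^{-1}g$. Therefore, by (F1),
\begin{equation}\label{L2S}
\|S(t\nabla u)\|_2\lesssim\|h(u)\|_{-1,2}.
\end{equation}

\subsection{A real variable lemma}
The next statement is a special case of \cite[Theorem 3.1]{AMa}. Its use for boundary value problems is due to Shen; see \cite{She}.

\begin{lemma}\label{lemRV}
Let $1<a<b<\infty$, and let $\Phi\in L^1(\R^n)$ and $\Psi\in L^a(\R^n)$ be non-negative. Assume that on each ball $\Delta$ we have $\Phi\le\Phi_\Delta+R_\Delta$, with non-negative functions such that
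\[
\fint_\Delta\Phi_\Delta\le C_0\inf_\Delta\cM\Psi,\qquad
\Big(\fint_\Delta R_\Delta^b\Big)^{1/b}\le C_0\Big(\inf_\Delta\cM\Phi+\inf_\Delta\cM\Psi\Big).
\]
Then $\|\Phi\|_a\le C(n,a,b,C_0)\|\Psi\|_a$.
\end{lemma}

\section{Exponents up to two---the perturbation argument}\label{S.low}

\subsection{Synthesis of solutions}
Let $M=n+1$ and $c_M^{-1}=\int_0^\infty z^Me^{-2z}dz$. For $F\in L^2$ with compact support in $\HS$, and $t\ge0$, define
\begin{equation}\label{defW}
W_t=c_M\int_0^\infty P_t\,\psi_M(sT)F_s\frac{ds}s
=c_M\int_0^\infty\Big(\frac s{s+t}\Big)^M\psi_M((s+t)T)F_s\frac{ds}s .
\end{equation}

\begin{lemma}\label{lemSyn}
Let $1<p\le2$ and $\sigma\in\{0,1\}$. The formula $\nabla_A(U^\sigma F)=T^{1-\sigma}W$ extends to a linear map $U^\sigma$ from $\{F:t^{\sigma-1}F\in L^2(\HS)\}$ to the energy solutions, with the following properties.
\begin{enumerate}[(i)]
\item $\|\nabla U^\sigma F\|_2\lesssim\|t^{\sigma-1}F\|_2$.
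\item If $u=U^\sigma F$, then
$\|h(u)\|_{\sigma-1,p}+\|S(t\partial_t^\sigma\nabla u)\|_p+\|\tN(\nabla^\sigma u)\|_p\lesssim\|SF\|_p$.
\item If $u$ is an energy solution and $F=tT^\sigma\nabla_Au$, then $\|t^{\sigma-1}F\|_2\lesssim\|\nabla u\|_2$ and $U^\sigma F=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F4), both $W$ and $TW=-\partial_tW$ are conormal gradients of solutions. From \eqref{defW},
\[
\|T^{1-\sigma}W_t\|_2\lesssim\int_0^\infty\frac{\|s^{\sigma-1}F_s\|_2}{s+t}\,ds .
\]
Hilbert's inequality gives (i), and $U^\sigma$ extends by continuity, with the same integral formula.

For (iii), let $V=\nabla_Au$. The bound on $F$ is trivial if $\sigma=0$, and it follows from $tTV_t=tTP_{t/2}V_{t/2}$ if $\sigma=1$. Since $P_tV_s=P_sV_t$,
\[
\nabla_A(U^\sigma F)(\cdot,t)=c_M\int_0^\infty(sT)^{M+1}P_{2s}V_t\frac{ds}s=V_t .
\]

By lower semicontinuity, it suffices to prove (ii) when $F$ has compact support. If $\sigma=1$, then $\nabla_Au=W$ and $h(u)=W_0$. If $\sigma=0$, then $u=-(BW)_\perp$ and $h(u)=DBW_0$. In both cases it is enough to bound in $L^p$ the sublinear expression
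\[
\mathcal GF=|W_0|+S(t\partial_tW)+\tN(W).
\]
We have $W_t=P_tW_0$, and $\|W_0\|_2\lesssim\|SF\|_2$ by (F1) and duality. So (F1) and (F2) give $\|\mathcal GF\|_2\lesssim\|SF\|_2$. By the atomic decomposition, interpolation and scaling, it remains to show that $\|\mathcal GF\|_1\lesssim1$ when $F$ is supported in $\wh{\Delta}_1$ and $\iint|F|^2\frac{dx\,dt}t\le1$.

The region $|x|+t<4$ affects $\mathcal GF$ only on a fixed ball, where the $L^2$ bound suffices. For $k\ge2$, let $R_k=\{2^k\le|x|+t<2^{k+1}\}$. On $R_k$, either $t$ or $\dist(x,\Delta_1)$ is at least $2^{k-2}$. Thus \eqref{defW} and (F3) give, for all $t\ge0$,
\[
\|(\1_{R_k}W)_t\|_2\lesssim2^{-kM},\qquad\|(\1_{R_k}\partial_tW)_t\|_2\lesssim2^{-k(M+1)}.
\]
It follows that $\|S(\1_{R_k}t\partial_tW)\|_2\lesssim2^{-kM}$. Moreover, on $R_k$,
\[
|W(x,t)|\le w_k(x):=\sum_{j\ge k}\int_0^\infty\1_{R_j}|\partial_sW|(x,s)\,ds,\qquad\|w_k\|_2\lesssim2^{-kM},
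\]
so that $\tN(\1_{R_k}W)\le\cM(w_k^2)^{1/2}$. The contributions of $R_k$ to $\mathcal GF$ are supported in a ball of radius $C2^k$. By the Cauchy--Schwarz and Kolmogorov inequalities, their $L^1$ norms are $O(2^{k(n/2-M)})$, which is summable.
\end{proof}

Combining (ii) and (iii), every energy solution satisfies
\begin{equation}\label{NbyS}
\|h(u)\|_{\sigma-1,p}+\|\tN(\nabla^\sigma u)\|_p\lesssim\|S(t\partial_t^\sigma\nabla u)\|_p,\qquad1<p\le2 .
\end{equation}

\subsection{Stability of the square function estimates}

\begin{proposition}\label{propPert}
Let $1<p\le2$ and $\sigma\in\{0,1\}$. If $A_0$ satisfies $(S_p^\sigma)$ with constant $K$, and $\|A-A_0\|_\infty\le c/K$, then $A$ satisfies $(S_p^\sigma)$ with constant $CK$.
\end{proposition}

\begin{proof}
Let $\epsilon=\|A-A_0\|_\infty$ and $A_z=A_0+z(A-A_0)$. For $|z|\le\lambda/(2\epsilon)$, the matrix $A_z$ is elliptic with constant $\lambda/2$. Let $U_z^\sigma$ and $\cD_z$ be the corresponding maps.

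Let $X=\{g\in\cH:\|g\|_{\sigma-1,p}<\infty\}$. For $g\in X$, let $u_g$ be the energy solution for $A_0$ with data $g$, and let $F_g$ be the function attached to it in Lemma~\ref{lemSyn}(iii). Note that $F_g$ does not depend on $z$. Define
\[
J_zg=\cD_z(U_z^\sigma F_g).
\]
Then $J_0$ is the identity. By Lemma~\ref{lemSyn} and the hypothesis,
\[
\|J_zg\|_\cH\le C\|g\|_\cH,\qquad\|J_zg\|_{\sigma-1,p}\le C\|SF_g\|_p\le CK\|g\|_{\sigma-1,p}.
\]
The pairing of $J_zg$ with a test function is holomorphic in $z$. Indeed, this follows from (F3) when $F_g$ is replaced by a truncation with compact support, and the truncations converge uniformly in $z$ by Lemma~\ref{lemSyn}(i). The Schwarz lemma now shows that $J_1-I$ has norm at most $CK\epsilon\le\frac12$, for each of the two norms separately.

Consequently the series $g'=\sum_{j\ge0}(I-J_1)^jg$ converges in $X$, with $J_1g'=g$ and $\|g'\|_{\sigma-1,p}\le2\|g\|_{\sigma-1,p}$. The function $u=U_1^\sigma F_{g'}$ is an energy solution for $A$ with data $g$, so it is the only one. Lemma~\ref{lemSyn}(ii) gives $\|S(t\partial_t^\sigma\nabla u)\|_p\lesssim K\|g\|_{\sigma-1,p}$.
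\end{proof}

\subsection{From the maximal function to the square function}
To apply Proposition~\ref{propPert} to $(R)_q$ and $(N)_q$, we need the converse of \eqref{NbyS} for $\sigma=1$. It is proved in \cite{AM} when $q\in I_L$. The proof below combines the sawtooth argument of \cite{FS} with the endpoint weighted maximal regularity estimate of \cite{AA}, whose short proof we include.

\begin{lemma}\label{lemSN}
For $1<q\le2$, every energy solution satisfies $\|S(t\partial_t\nabla u)\|_q\lesssim\|\tN(\nabla u)\|_q$.
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Let $V=\nabla_Au$, and define $N^*$ like $\tN V$ but with the balls $\Delta(x,6t)$. A covering argument gives $N^*\lesssim\cM(\tN V)$. Fix $\alpha>0$, and let $d$ be the distance to the closed set $\Gamma=\{N^*\le\alpha\}$. For small $\tau>0$, put
\[
\chi(x,t)=\zeta(d(x)/t)\,\zeta(\tau/t)\,\zeta(\tau t),\qquad H=\chi V,\qquad F=(\partial_t+T)H .
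\]
Then $|F|\lesssim|\nabla\chi||V|$ and $|\nabla\chi|\lesssim1/t$.

\medskip\noindent{\bf Step 1: an estimate for $TH$.} Let $g=\int_0^\infty P_sF_s\,ds$. We claim that
\begin{equation}\label{maxreg}
\int_0^\infty\|TH_t\|_2^2\,t\,dt\lesssim\int_0^\infty\|F_t\|_2^2\,t\,dt+\|g\|_2^2 .
\end{equation}
Since $H$ has compact support in $t\in(0,\infty)$,
\[
TH_t=T\int_0^tP_{t-s}F_s\,ds-T\int_t^\infty e^{(s-t)T}\Pi^-F_s\,ds .
\]
Let $t\in[2^k,2^{k+1})$. The contribution of $s\in[2^{k-1},2^{k+2})$ is bounded in $L^2(dt;L^2)$ by the norm of $F$ on that interval, by de Simon's maximal regularity theorem \cite{dS}. These terms sum to the first term on the right of \eqref{maxreg}. For the other values of $s$, we use
\begin{gather*}
\|T(P_{t-s}-P_{t+s})\|\lesssim s/t^2\quad(s<t/2),\\
\|TP_{t+s}\|\lesssim1/s\quad(s>t/4),\qquad\|Te^{(s-t)T}\Pi^-\|\lesssim1/s\quad(s>2t).
\end{gather*}
They show that the remaining part of $tTH_t$ equals $tTP_tg$, up to an error of norm at most $C\int_0^\infty\min(s/t,t/s)\|sF_s\|_2\frac{ds}s$. Now (F1) and Schur's lemma give \eqref{maxreg}.

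\medskip\noindent{\bf Step 2: the size of $F$.} Let $Q_k(x)=\Delta(x,2^{k-1})\times[2^k,2^{k+1})$ and
\[
\mathcal A(x)=\sum_{k\in\mathbb Z}2^k\Big(\fint_{Q_k(x)}|F|^2\Big)^{1/2}.
\]
By Fubini's theorem, $\iint t|F|^2\lesssim\|\mathcal A\|_2^2$ and $|\langle g,\phi\rangle|\lesssim\int\mathcal A\,\tN(P_t^*\phi)$ for $\phi\in L^2$. By (F2), the right-hand side of \eqref{maxreg} is therefore at most $C\|\mathcal A\|_2^2$.

If $Q_k(x)$ meets the support of $\nabla\chi$, then $2^k$ is comparable to $d(x)$, to $\tau$ or to $1/\tau$. So the sum defining $\mathcal A(x)$ has a bounded number of non-zero terms. For each of them there is $x'\in\Gamma$ with $\Delta(x,2^{k-1})\subset\Delta(x',6\cdot2^k)$. Hence $\mathcal A\lesssim\min(N^*,\alpha)$.

\medskip\noindent{\bf Step 3: conclusion.} We have $TH=-\partial_tV$ wherever $d(x)<t$ and $\tau<t<1/\tau$. Letting $\tau\to0$,
\[
\int_\Gamma S(t\partial_tV)^2\lesssim\int\min(N^*,\alpha)^2 .
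\]
If $q=2$, let $\alpha\to\infty$. If $q<2$, we deduce that $|\{S(t\partial_tV)>\alpha\}|\lesssim\alpha^{-2}\int\min(N^*,\alpha)^2$, and we integrate against $\alpha^{q-1}d\alpha$.
\end{proof}

\section{Exponents above two---passing to the adjoint}\label{S.high}

The goal of this section is the following equivalence.

\begin{proposition}\label{propDual}
Let $2<q<\infty$ and $p=q'$. For either boundary condition, the following are equivalent: $(M_q)$ for $A$; $(Rel_q)$ for $A$; $(S^0_p)$ for $A^*$. Each of the three constants is bounded in terms of any other and of $n,m,\lambda,q$.
\end{proposition}

\subsection{Cauchy data control the energy}
For a distribution $g$ and a ball $\Delta$ of radius $r$, let
\[
[g]_\Delta=\sup\big\{|\Delta|^{-1}|\langle g,\phi\rangle|:\ \phi\in C_c^\infty(\Delta),\ r\|\nabla\phi\|_\infty\le1\big\}.
\]
Then $[g]_\Delta\le\fint_\Delta|g|$ and $[\diver g]_\Delta\lesssim r^{-1}\fint_\Delta|g|$. Also $[\cC v]_\Delta\lesssim E_\Delta(v)$ for any solution $v\in W^{1,2}(\wh\Delta)$.

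\begin{lemma}\label{lemCauchy}
For $R\ge1$ and $\delta>0$ there is $C_{R,\delta}$ with the following property. If $v\in W^{1,2}(Z)$ is a solution in $Z=\Delta_2\times(0,R+1)$ with zero data on $\Delta_2$, then
\[
\|\nabla v\|_{L^2(\Delta_1\times(0,R))}\le\delta\|\nabla v\|_{L^2(Z)}+C_{R,\delta}[\cC v]_{\Delta_2}.
\]
In particular, if $v$ has zero data on $2\Delta$, then
\begin{equation}\label{half}
E_\Delta(v)\le\tfrac12E_{2\Delta}(v)+C[\cC v]_{2\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
Constants may depend on $R$. Normalize $\|\nabla v\|_{L^2(Z)}=1$ and put $\eta=[\cC v]_{\Delta_2}$. It suffices to show that the left-hand side is at most $\delta$ when $\eta$ is small.

\medskip\noindent{\bf Step 1: approximate extension by zero.} Let $0<\tau<1/8$ and $\zeta_\tau(t)=\zeta(t/\tau)$. Meyers' estimate up to the boundary (see \cite{Gia}) and H\"older's inequality give, for some $a>0$,
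\[
\|\nabla v\|_{L^2(\Delta_{7/4}\times(0,2\tau))}\le C\tau^a .
\]
Let $f_\tau$ be the mollification at scale $\tau$ of the trace of $v$. It vanishes on $\Delta_{3/2}$ in the Dirichlet case, and $|\nabla f_\tau|\le C_\tau\eta$ there in the Neumann case. On $Z'=\Delta_{3/2}\times(-1,R+1)$, define $\tilde v=(1-\zeta_\tau)(v-f_\tau)$ for $t>0$ and $\tilde v=0$ for $t\le0$. By the Poincar\'e inequality in the strip $0<t<2\tau$,
\[
\|\nabla\tilde v-\1_{t>0}\nabla v\|_{L^2(Z')}\le C\tau^a+C_\tau\eta .
\]
Let $\phi\in C_c^\infty(Z')$, and let $\phi_\tau$ be its mollification in $\R^{n+1}$. Then
\[
|\langle\partial_\nu v,\phi\rangle|\le|\langle\partial_\nu v,\phi_\tau\rangle|+\Big|\iint_{t>0} A\nabla v\cdot\overline{\nabla(\zeta_\tau(\phi-\phi_\tau))}\Big|
\le(C_\tau\eta+C\tau^a)\|\nabla\phi\|_2 .
\]
The last two bounds show that $L\tilde v$ is small in $W^{-1,2}(Z')$. Correcting $\tilde v$ by the Lax--Milgram lemma, we get a solution $w$ in $Z'$ with
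\[
\|\nabla w-\1_{t>0}\nabla v\|_{L^2(Z')}\le\kappa:=C\tau^a+C_\tau\eta .
\]
We can make $\kappa\le1$ as small as we wish by choosing $\tau$ and then $\eta$.

\medskip\noindent{\bf Step 2: analytic continuation.} As $A$ is independent of $t$, each $\partial_t^kw$ is a solution. Caccioppoli's inequality on $k$ nested cylinders gives
\[
\|\partial_t^k\nabla w\|_{L^2(\Delta_1\times(-1/2,R+1/2))}\le(Ck)^k,\qquad k\ge1 .
\]
Hence $t\mapsto\nabla w(\cdot,t)\in L^2(\Delta_1)$ extends holomorphically, with a fixed bound, to a fixed connected neighborhood of $[-\frac12,R]$. Its pairings with unit vectors of $L^2(\Delta_1)$ belong to a fixed normal family, and have norm at most $\kappa$ in $L^2(-\frac12,0)$. By Montel's theorem and the identity theorem, they are uniformly small on $[0,R]$ when $\kappa$ is small. So $\nabla w$, and then $\nabla v$, is small in $L^2(\Delta_1\times(0,R))$.
\end{proof}

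\begin{corollary}\label{corN}
Every energy solution with $h(v)\in L^2_{\rm loc}$ satisfies $\tN(\nabla v)\lesssim\cM(|h(v)|^2)^{1/2}$. In particular $(Rel_q)$ implies $(M_q)$ when $q>2$.
\end{corollary}

\begin{proof}
Fix a ball $\Delta$ and a cut-off $\chi$, equal to $1$ on $2\Delta$ and supported in $4\Delta$. In the Dirichlet case, let $c$ be the mean of $v(\cdot,0)$ on $4\Delta$, and let $v_1$ be the energy solution with trace $\chi(v(\cdot,0)-c)$. In the Neumann case, let $c=0$, and let $v_1$ have conormal derivative $\chi\partial_\nu v$. By the Poincar\'e and Sobolev inequalities, $E_{2\Delta}(v_1)^2\lesssim\fint_{4\Delta}|\cD v|^2$. Applying \eqref{half} to $v-c-v_1$, we find
\[
E_\Delta(v)\le\tfrac12E_{2\Delta}(v)+C\Big(\fint_{4\Delta}|h(v)|^2\Big)^{1/2}.
\]
Iterate, and use that $E_{2^k\Delta}(v)\to0$ and $\tN(\nabla v)(x)\lesssim\sup_rE_{\Delta(x,r)}(v)$.
\end{proof}

\subsection{Localization of the Rellich estimate}
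In this subsection $q\in(1,\infty)$ is arbitrary and $p=q'$. For $f\in C_c^\infty(\R^n)$, let $u_f$ be the energy solution \emph{for $A^*$} with trace $f$ in the Dirichlet case, and with conormal derivative $\diver f$ in the Neumann case. Put $\Theta f=\nabla\Lambda^{-2}\cC u_f$, so that
\begin{equation}\label{Theta}
\cC u_f=-\diver\Theta f,\qquad\Lambda^2\Theta f=\nabla\cC u_f,\qquad\|\Theta f\|_p\approx\|\cC u_f\|_{-1,p}.
\end{equation}
If $w$ is an energy solution for $A$, Green's formula reads $\langle\partial_\nu w,u_f\rangle=\langle w,\partial_\nu u_f\rangle$. For either boundary condition, it shows that
\begin{equation}\label{RelDual}
A\text{ satisfies }(Rel_q)\iff\Theta\text{ is bounded on }L^p,
\end{equation}
with comparable constants. Until the end of the proof of Lemma~\ref{lemL2}, we assume $(Rel_q)$, and we let constants depend on its constant $K$.

\begin{lemma}\label{lemExt}
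Let $\gamma=\frac{n-1}2-\frac np$. If $f\in C_c^\infty(\Delta)$ and $\Delta$ has radius $r$, then
\[
\Phi(f,\Delta):=\|\nabla u_f\|_{L^2(\HS\setminus\wh{2\Delta})}\lesssim r^\gamma\|f\|_p .
\]
\end{lemma}

\begin{proof}
By scaling and translation, take $\Delta=\Delta_1$. Write $u=u_f$ and $\Phi=\Phi(f,\Delta_1)$.

\medskip\noindent{\bf Step 1: fast decay.} We claim that there are $c_0,C>0$ such that, for all $R\ge20$,
\begin{equation}\label{decay}
\|\nabla u\|_{L^2(\HS\setminus\wh\Delta_{2R})}\le Ce^{-c_0R}\,\Phi+C_R\|f\|_p .
\end{equation}
Let $\Sigma=\{4<|x|<2R\}\times(0,3R)$. We apply Lemma~\ref{lemCauchy} above balls $\Delta(x_0,2)$ with $|x_0|\ge4$. By \eqref{Theta} and \eqref{RelDual}, we get for every $\delta>0$
\begin{equation}\label{side}
\|\nabla u\|_{L^2(\Sigma)}\le\delta\Phi+C_{R,\delta}\|f\|_p .
\end{equation}

Next consider the long cylinder $Z=\Delta_6\times(2,3R)$ and its side $Z_0=Z\cap\{|x|>5\}\subset\Sigma$. Let $c$ be the mean of $u$ on $Z_0$. By the Poincar\'e inequality,
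\[
\|u-c\|_{L^2(Z_0)}\lesssim R\|\nabla u\|_{L^2(\Sigma)},\qquad\|u-c\|_{L^2(Z)}\lesssim R\,\Phi .
\]
Take a cut-off $\eta\in C_c^\infty(\Delta_6)$ with $\eta=1$ on $\Delta_5$. For $0<\kappa<1$, define on $Z$ the weight
\[
\psi=\eta(x)\big(e^{\kappa\min(t-2,\,3R-t)}-1\big),\qquad|\nabla\psi|\le\kappa\psi+1+Ce^{2\kappa R}\1_{Z_0}.
\]
It vanishes on $\partial Z$. Caccioppoli's inequality and the Poincar\'e inequality in $x\in\Delta_6$ give
\[
\|\psi\nabla u\|_{L^2(Z)}+\|\psi(u-c)\|_{L^2(Z)}\le C\||\nabla\psi|(u-c)\|_{L^2(Z)},
\]
with $C$ independent of $R$ and $\kappa$. Fix $\kappa$ so small that the term $\kappa\psi$ is absorbed. Since $\psi\gtrsim e^{\kappa R}$ on $\Delta_5\times(R,2R)$,
\[
\|\nabla u\|_{L^2(\Delta_5\times(R,2R))}\lesssim Re^{-\kappa R}\Phi+Re^{\kappa R}\|\nabla u\|_{L^2(\Sigma)}.
\]
Together with \eqref{side} for $\delta=e^{-2\kappa R}$, this bounds the norm of $\nabla u$ on the shell $\wh\Delta_{2R}\setminus\wh\Delta_R$ by the right-hand side of \eqref{decay}.

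Finally, the energy outside $\wh\Delta_{2R}$ is at most $C$ times the energy in the shell. To see this, take a cut-off $\xi$ equal to $0$ on $\wh\Delta_R$ and to $1$ outside $\wh\Delta_{2R}$. Test the equation with $\xi^2u$ in the Dirichlet case. In the Neumann case test it with $\xi^2(u-c')+c'$, where $c'$ is the mean of $u$ on the shell, and use that $\int\diver f=0$. Then apply the Poincar\'e inequality on the shell. This proves \eqref{decay}.

\medskip\noindent{\bf Step 2: iteration.} Let $\theta=1/(4R)$. With a partition of unity, write $f=\sum_jf_j$, where there are at most $C\theta^{-n}$ terms, $|f_j|\le|f|$, and $f_j$ is supported in a ball $\Delta^j$ of radius $\theta$ that meets $\Delta_1$. Since $2R\Delta^j\subset\Delta_2$, the rescaled form of \eqref{decay} yields
\[
\Phi(f,\Delta_1)\le Ce^{-c_0R}\sum_j\Phi(f_j,\Delta^j)+C_R\|f\|_p .
\]
Repeat this for each piece. The $k$-th generation has at most $(C\theta^{-n})^k$ pieces. Each has $L^p$ norm at most $\|f\|_p$, and the scaling factor is $\theta^{k\gamma}\le\theta^{-nk}$. Each also has $C^1$ norm at most $C_f\theta^{-k}$, which bounds the energy norm of the corresponding solution. Fix $R$ so large that $C^2e^{-c_0R}\theta^{-2n}\le\frac12$. After $k$ steps we have $\Phi\le C_f2^{-k}+2C_R\|f\|_p$, and we let $k\to\infty$.
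\end{proof}

\begin{lemma}\label{lemLoc}
There is $q_1>q$ such that every solution $v$ for $A$ with zero data on $2\Delta$ satisfies
\begin{equation}\label{loc}
\Big(\fint_\Delta|\cC v|^{q_1}\Big)^{1/q_1}\lesssim E_{2\Delta}(v).
\end{equation}
\end{lemma}

\begin{proof}
By a covering argument, $2\Delta$ may be replaced by any fixed multiple of $\Delta$.

\medskip\noindent{\bf Step 1: the exponent $q$.} Let $v$ have zero data on $\Delta_4$. Take $f\in C_c^\infty(\Delta_1)$ and $u=u_f$. Let $\eta$ be a cut-off equal to $1$ on $\wh\Delta_2$ and to $0$ outside $\wh\Delta_3$, and let $\Sigma=\wh\Delta_3\setminus\wh\Delta_2$. Let $c,c'$ be zero in the Dirichlet case, and the means of $u,v$ on $\Sigma$ in the Neumann case. Test the equation for $v$ with $\eta(u-c)$, test the one for $u$ with $\eta(v-c')$, and subtract. The terms $\eta A\nabla v\cdot\overline{\nabla u}$ cancel, so that
\[
|\langle\cC v,f\rangle|\lesssim\iint_\Sigma\big(|\nabla v||u-c|+|v-c'||\nabla u|\big)\lesssim\|\nabla v\|_{L^2(\Sigma)}\|\nabla u\|_{L^2(\Sigma)}.
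\]
By Lemma~\ref{lemExt}, this proves \eqref{loc} with $q$ in place of $q_1$.

\medskip\noindent{\bf Step 2: self-improvement.} Let $v$ have zero data on $\Delta_{20}$, with $E_{\Delta_{20}}(v)=1$. For $x\in\Delta_{10}$, put
\[
\omega(x)=1+\sup_{r\le1}E_{\Delta(x,r)}(v).
\]
Let $\Delta\subset\Delta_{10}$ have radius $s\le1$, and let $\mu_\Delta$ be the supremum of $1+E_{\Delta(x,r)}(v)$ over $x\in\Delta$ and $s\le r\le6$. For such $x,r$ and any $y\in\Delta$, we have $\Delta(x,r)\subset\Delta(y,3r)$; also $E_{\Delta(x,r)}(v)\lesssim1$ if $3r>1$. Hence $\mu_\Delta\lesssim\inf_\Delta\omega$.

Iterating \eqref{half} from any radius $r<s$ up to a radius in $[s,2s)$, we get
\[
\omega\le C\cM(\1_{3\Delta}\cC v)+\mu_\Delta\quad\text{on }\Delta .
\]
By the maximal theorem and Step 1 on $3\Delta$,
\[
\Big(\fint_\Delta\omega^q\Big)^{1/q}\lesssim E_{6\Delta}(v)+\mu_\Delta\lesssim\mu_\Delta\lesssim\inf_\Delta\omega .
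\]
Moreover $\mu_\Delta\lesssim1$ when $s=1$. Gehring's lemma \cite{Gia} gives $q_1>q$ with $\|\omega\|_{L^{q_1}(\Delta_1)}\lesssim1$. Finally $|\cC v|\lesssim\omega$ almost everywhere, by Step 1 and Lebesgue's differentiation theorem.
\end{proof}

\subsection{Extrapolation}
We first pass from $L^p$ to $L^2$, where \eqref{L2S} is available. We then return to $L^p$ with the square function.

\begin{lemma}\label{lemL2}
If $q>2$, then $\Theta$ is bounded on $L^2$, and $\|S(t\nabla u_f)\|_2\lesssim\|f\|_2$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and \eqref{L2S}. For the first, let $f\in C_c^\infty$ and $s=\frac{2n}{n-1}$. We apply Lemma~\ref{lemRV} with $\Phi=|\Theta f|^p$, $\Psi=|f|^p$, $a=2/p$ and $b=s/p$. By scaling, it suffices to check the hypothesis on $\Delta=\Delta_1$. Let
\[
\mu^p=\inf_\Delta\cM\Phi+\inf_\Delta\cM\Psi .
\]
For $k\ge0$, take a cut-off $\chi_k$ equal to $1$ on $2^{k+3}\Delta$ and supported in $2^{k+4}\Delta$. Set
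\[
f_k=(1-\chi_k)f,\qquad u_k=u_{f_k},\qquad e_k=2^kE_{2^{k+1}\Delta}(u_k).
\]
As $\Theta$ is bounded on $L^p$, we have $\fint_{2^{k+2}\Delta}|\Theta f_k|\lesssim\mu$. So \eqref{half} and \eqref{Theta} give
\[
e_k\le2^{k-1}E_{2^{k+2}\Delta}(u_k)+C\mu .
\]
The function $f_k-f_{k+1}$ is a sum of boundedly many pieces, supported in balls of radius $2^k$ whose doubles avoid $2^{k+2}\Delta$. By Lemma~\ref{lemExt}, $2^kE_{2^{k+2}\Delta}(u_k-u_{k+1})\lesssim\mu$. Therefore $e_k\le\frac14e_{k+1}+C\mu$. Since $e_k=0$ for large $k$, we conclude that $E_{2\Delta}(u_0)\lesssim\mu$.

It follows that $\|\cC u_0\|_{H^{-1/2}(\frac32\Delta)}\lesssim\mu$. The Sobolev embedding and interior regularity for the Poisson equation in \eqref{Theta} then give
\[
\|\Theta f_0\|_{L^s(\Delta)}\lesssim\|\Theta f_0\|_{H^{1/2}(\Delta)}\lesssim\mu+\|\Theta f_0\|_{L^1(2\Delta)}\lesssim\mu .
\]
Thus we may take $\Phi_\Delta=2|\Theta(\chi_0f)|^p$ and $R_\Delta=2|\Theta f_0|^p$.
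\end{proof}

\begin{proof}[Proof of Proposition~\ref{propDual}]
The estimates $(M_q)$ and $(Rel_q)$ are equivalent by \eqref{MtoRel} and Corollary~\ref{corN}. If $A^*$ satisfies $(S_p^0)$, then $\Theta$ is bounded on $L^p$ by \eqref{NbyS}, and $(Rel_q)$ follows from \eqref{RelDual}.

Assume now $(Rel_q)$. Let $\mathcal V$ be the space of functions in $\cE$ with zero trace in the Dirichlet case, and let $\mathcal V=\cE$ in the Neumann case. For $F\in L^2$ with compact support in $\HS$, let $w_F\in\mathcal V$ solve
\[
\iint A\nabla w_F\cdot\overline{\nabla\phi}=\iint F\cdot\overline{\nabla\phi}\qquad\text{for all }\phi\in\mathcal V .
\]
In the Neumann case take $\phi=u_f$. In the Dirichlet case take $u_f$ minus a smooth extension of $f$ that vanishes near the support of $F$. Either way,
\[
\iint F\cdot\overline{t\nabla u_f}\,\frac{dx\,dt}t=\langle\cC w_F,f\rangle .
\]
By tent space duality, Lemma~\ref{lemL2} gives $\|\cC w_F\|_2\lesssim\|SF\|_2$, and $(S^0_p)$ for $A^*$ will follow from
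\begin{equation}\label{goal}
\|\cC w_F\|_q\lesssim\|SF\|_q .
\end{equation}

Write $w=w_F$, $\Phi=|\cC w|^2$ and $\Psi=(SF)^2$. Given a ball $\Delta$, split $w=w_1+w_2$, where $w_1$ corresponds to $F\1_{\wh{2\Delta}}$. Then $w_2$ is a solution in $\wh{2\Delta}$ with zero data on $2\Delta$. The $L^2$ bound and the energy inequality give
\[
\fint_{2\Delta}|\cC w_1|^2+E_{2\Delta}(w_1)^2\lesssim\frac1{|\Delta|}\iint_{\wh{2\Delta}}|F|^2\frac{dx\,dt}t\lesssim\fint_{4\Delta}\Psi .
\]
Let $\mu^2=\inf_\Delta\cM\Phi+\inf_\Delta\cM\Psi$. Using this splitting and \eqref{half} on each ball $2^k\Delta$, we obtain
\[
E_{2^k\Delta}(w)\le\tfrac12E_{2^{k+1}\Delta}(w)+C\mu,\qquad k\ge0.
\]
Since $w$ has finite energy, $E_{2\Delta}(w)\lesssim\mu$, and hence $E_{2\Delta}(w_2)\lesssim\mu$. By Lemma~\ref{lemLoc}, $(\fint_\Delta|\cC w_2|^{q_1})^{1/q_1}\lesssim\mu$. So Lemma~\ref{lemRV} applies with $\Phi_\Delta=2|\cC w_1|^2$, $R_\Delta=2|\cC w_2|^2$, $a=q/2$ and $b=q_1/2$. This proves \eqref{goal}.
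\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{MainTh}}
For $(D)_p$ and $(N^{-1})_p$ with $p\le2$, the theorem is Proposition~\ref{propPert} with $\sigma=0$.

If $q\le2$, then $(M_q)$ is equivalent to $(S^1_q)$ by \eqref{NbyS} and Lemma~\ref{lemSN}. We apply Proposition~\ref{propPert} with $\sigma=1$.

If $q>2$, we use Proposition~\ref{propDual}, Proposition~\ref{propPert}, and Proposition~\ref{propDual} again:
\[
(M_q)\text{ for }A_0\ \Longrightarrow\ (S^0_{q'})\text{ for }A_0^*\ \Longrightarrow\ (S^0_{q'})\text{ for }A^*\ \Longrightarrow\ (M_q)\text{ for }A .
\]
At each step the constants depend only on the quantities listed in the theorem. \qed

\subsection{Proof of Corollary \ref{MainCor}}
For real $t$-independent equations, the square function is controlled in $L^p$ by the non-tangential maximal function \cite{HKMP1}. So $(D)_p$ is solvable for $A_0$ in the sense of Definition~\ref{def.solv}. If $p\le2$, we conclude by Theorem~\ref{MainTh} and \eqref{NbyS}.

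Let $p>2$. The De Giorgi--Nash--Moser estimates persist for complex matrices near $A_0$ and $A_0^*$ \cite{Aus}. For such matrices $I_L\supset(1,2]$, and $\|\tN(u)\|_p\lesssim\|S(t\nabla u)\|_p$ for energy solutions \cite{AS,AM}. By the duality recalled in Remark~\ref{rm.dual}, it suffices to apply Theorem~\ref{MainTh} to $(R)_{p'}$ for $A_0^*$. \qed

\subsection{Proof of Theorem \ref{ThBMO}}
We work in the Dirichlet case, and constants depend only on $n$ and $\lambda$. Subdividing the segment from $A_0$ to $A_1$, we may assume that $\epsilon=\|A_1-A_0\|_\infty$ is small.

For $i=0,1$, let $G_i$ be the Green function with pole at infinity. It is the positive solution for $A_i^*$ that vanishes on $\R^n$, unique up to a constant factor, and $k_i:=k_{A_i}=\partial_\nu G_i$. We recall the following facts; see \cite{Ken,KKPT}.
\begin{enumerate}[(a)]
\item For $\Delta=\Delta(x,r)$, we have $E_\Delta(G_i)\approx G_i(x,r)/r\approx\fint_\Delta k_i$, and $k_i\,dx$ is doubling.
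\item Let $v$ be a real solution for $A_0^*$ with zero data on $\Delta$, and let $\theta\le\frac14$. For some $\alpha>0$,
\[
\osc_{\wh{2\theta\Delta}}\frac v{G_0}\lesssim\theta^\alpha\frac{E_\Delta(v)}{E_\Delta(G_0)},\qquad\text{and}\qquad
\frac{E_{\theta\Delta}(v)}{E_{\theta\Delta}(G_0)}\approx\frac{E_{\Delta/4}(v)}{E_{\Delta/4}(G_0)}\quad\text{if }v>0.
\]
This is the boundary Harnack principle, combined with the boundary Caccioppoli and Moser estimates.
\item The $L^p$ Dirichlet problem is solvable for $A_i$ if and only if $k_i$ satisfies a reverse H\"older inequality with exponent $p'$.
\end{enumerate}
We also use that $k_i\in A_\infty$ \cite{HKMP1}, and that $(R)_q$ is solvable for $A_0^*$ for some $q>1$ \cite{HKMP2}, with constants depending only on $n$ and $\lambda$.

\medskip\noindent{\bf Step 1: local comparison.} By Theorem~\ref{MainTh}, \eqref{MtoRel} and Lemma~\ref{lemLoc}, there is $\epsilon_1=\epsilon_1(n,\lambda)$ such that
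\begin{equation}\label{L1loc}
\fint_{\Delta/2}|\partial_\nu v|\lesssim E_\Delta(v)
\end{equation}
whenever $v$ has zero data on $\Delta$ and solves the equation for a complex matrix within $\epsilon_1$ of $A_0^*$.

Fix $\Delta$. For $|z|\le\epsilon_1/\epsilon$, let $v_z\in G_1+W_0^{1,2}(\wh\Delta)$ be the solution for $A_0^*+z(A_1^*-A_0^*)$. It is holomorphic in $z$, it satisfies $E_\Delta(v_z)\lesssim E_\Delta(G_1)$, and $v_1=G_1$. The function $v=v_0$ is a positive solution for $A_0^*$. By \eqref{L1loc} and the Schwarz lemma,
\begin{equation}\label{close}
E_\Delta(v-G_1)+\fint_{\Delta/2}|\partial_\nu v-k_1|\lesssim\epsilon\,E_\Delta(G_1).
\end{equation}

\medskip\noindent{\bf Step 2: the Green functions are almost proportional.} Define
\[
\beta=\sup_\Delta\,\min_{c\in\R}\frac{E_\Delta(G_1-cG_0)}{E_\Delta(G_1)}\le1 .
\]
We claim that $\beta\lesssim\epsilon$. Let $\Delta$ and $v$ be as in Step 1, and let $c$ attain the minimum. By \eqref{close},
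\begin{equation}\label{vG0}
E_\Delta(v-cG_0)\le(\beta+C\epsilon)E_\Delta(G_1).
\end{equation}
Since $\epsilon$ is small, (a) and \eqref{close} also give $E_{\Delta/4}(v)\approx E_\Delta(G_1)$. Apply the first part of (b) to $v-cG_0$, then Caccioppoli's inequality, and then the second part of (b) to $v$. We obtain $c'\in\R$ with
\[
E_{\theta\Delta}(v-c'G_0)\lesssim\theta^\alpha(\beta+\epsilon)\frac{E_\Delta(G_1)}{E_\Delta(G_0)}E_{\theta\Delta}(G_0)\approx\theta^\alpha(\beta+\epsilon)E_{\theta\Delta}(v).
\]
On the other hand, $E_{\theta\Delta}(v-G_1)\le C_\theta\epsilon E_{\theta\Delta}(G_1)$ by \eqref{close} and (a). As $\theta\Delta$ is an arbitrary ball,
\[
\beta\le C\theta^\alpha\beta+C_\theta\epsilon .
\]
The claim follows by fixing $\theta$ small.

\medskip\noindent{\bf Step 3: the $BMO$ estimate.} Apply \eqref{L1loc} to $v-cG_0$, and use \eqref{vG0}, \eqref{close} and (a). We find that every cube $Q$ has a constant $c$ with
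\[
\int_Q\Big|1-c\frac{k_0}{k_1}\Big|\,k_1\lesssim\epsilon\int_Qk_1 .
\]
By Chebyshev's inequality and the $A_\infty$ property of $k_1$, there is $N=N(n,\lambda)$ such that $|1-ck_0/k_1|\le N\epsilon$ on a subset of $Q$ of Lebesgue measure at least $\frac34|Q|$. Once $N\epsilon\le\frac12$, this forces $c>0$, and $b=\log(k_1/k_0)$ satisfies $|b-\log c|\le2N\epsilon$ on that subset. The John--Str\"omberg theorem \cite{Str} gives $\|b\|_{BMO}\lesssim\epsilon$.

\medskip\noindent{\bf Step 4: the critical exponent.} Let $b_Q$ be the mean of $b$ on $Q$. By the John--Nirenberg inequality, $\fint_Qe^{\tau|b-b_Q|}\le2$ with $1/\tau=C\epsilon$. Let $p>p(A_0)$ and $1/s=1/p'+1/\tau$. We use H\"older's inequality, (c), the $A_\infty$ property of $k_0$, and Jensen's inequality:
\[
\Big(\fint_Qk_1^s\Big)^{1/s}\le C'e^{b_Q}\fint_Qk_0\le C''\exp\Big(\fint_Q\log k_1\Big)\le C''\fint_Qk_1,
\]
where $C',C''$ do not depend on $Q$. If $s>1$, then (c) gives $1/p(A_1)\ge1-1/s=1/p-C\epsilon$. If $s\le1$, this inequality is trivial. Let $p\to p(A_0)$, and exchange the roles of $A_0$ and $A_1$. \qed

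\end{document}
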